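\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{A short proof of Besov-Orlicz path regularity in a Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}oupek and Ondrej\'at found conditions under which a process in the $n$th Wiener chaos has paths in the Besov-Orlicz space
\[ B^\alpha_{\varPhi_{2/n},\infty}(0,T),\qquad \varPhi_{2/n}(u)=\e^{u^{2/n}}-1,\]
with a norm that belongs to $L^{\varPhi_{2/n}}(\Omega)$. A short proof of their theorem, including its sharpness assertion, is given. Instead of expanding every even power of the increments into chaoses, we apply the Gaussian Poincar\'e inequality to one exponential integral. The argument works under a weaker hypothesis, and it also yields the exact order of the integral increments.
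\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ciesielski \cite{Cie93}, almost every Brownian path lies in the Besov-Orlicz space $B^{1/2}_{\varPhi_2,\infty}(0,T)$, where $\varPhi_2(u)=\e^{u^2}-1$. Analogous results are known for vector-valued Brownian motions \cite{HV08}, for fractional Brownian motions and other Gaussian processes \cite{CKR93,Ver09,BBO26}, and for stochastic convolutions \cite{OV20}. The exact Orlicz modulus of Brownian motion is determined in \cite{Mie26}.

\bigskip

Processes of the form $G(t)=W_n(A_t)$, where $W_n$ is a multiple Wiener-It\^o integral of arbitrary order $n$, were treated by \v{C}oupek and Ondrej\'at \cite{CO24}. Their theorem covers the Hermite processes, and it supplies driving signals for the differential equations of \cite{CHS26}. For $n\geq2$, we know of no proof other than the original one. The aim of this article is to give a much shorter one.

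\subsection{Main results}

Theorem~\ref{thm:main} contains both assertions of the main theorem of \cite{CO24} (Theorem~3.3 there; we use the numbering of the arXiv version). It is proved under a summability condition that follows from either of the two alternative conditions used in \cite{CO24}. Theorem~\ref{thm:order} recovers \cite[Theorem~3.8]{CO24} on the exact order of the integral increments, again under a weaker hypothesis. No result of \cite{CO24} is used in the proofs.

\subsection{Proof method and relation to earlier work}

Let $X_s(x)=s^{-\alpha}(G(x+s)-G(x))$. In \cite{CO24}, the integral $\int X_s(x)^\ell\d x$ is expanded into chaoses for every even $\ell$. This requires a product formula for $\ell$ factors, a calculus of multilinear tensor cancellations, and combinatorial estimates with explicit dependence on $\ell$. We consider instead the single random variable
\[ Z_s=\int_0^{T-s}\varphi(X_s(x))\d x,\qquad \varphi(u)=\exp\big(\eta(1+u^2)^{1/n}\big),\]
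with a small $\eta>0$, and make two observations.
\begin{enumerate}
\item The Poincar\'e inequality bounds the \emph{fourth} central moment of $Z_s$ in terms of the inner products $\langle DX_s(x),DX_s(y)\rangle_H$ of Malliavin derivatives. These involve only two multiple integrals, and they are controlled by the contractions that appear in the hypothesis. It follows that the supremum of $Z_s$ over dyadic $s$ is integrable.
\item The Orlicz norm of $X_s$ is at most a constant times $[\log(\e+Z_s)]^{n/2}$. Hence the integrability of that supremum already gives the exponential integrability of the Besov-Orlicz norm.
\end{enumerate}

The ingredients have precedents. Inner products of Malliavin derivatives measure dependence between multiple integrals in \cite{UZ89,NR14,NNP16}, and in \cite{NR14} they also replace a combinatorial argument. Higher-moment Poincar\'e inequalities, and an estimate of the derivative of $\int f(B_{u+1}-B_u)\d u$ for a Gaussian process $B$, can be found in \cite[Sections~3 and~6]{NPR09}. The control of path regularity by one exponential integral goes back to \cite{GRR70}. From \cite{Ver09,CO24} we keep the idea of summing central moments over dyadic scales, and from \cite{CO24} the interpolation between $L^1$ and $L^4$ in the lower bound.

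\subsection{Organisation of the article}

The function spaces and two deterministic lemmas are in Section~\ref{sec:prelim}. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:example}. Section~\ref{sec:malliavin} contains the fourth moment estimate, and the theorems are deduced from it in Section~\ref{sec:proofs}.

\section{Preliminaries: Besov, Orlicz, and Besov-Orlicz spaces}
\label{sec:prelim}

Fix $T>0$, $n\in\mathbb N$, and $\alpha\in(0,1)$. We write $A\lesssim B$ if $A\leq cB$ for a finite deterministic constant $c$. This constant may depend on fixed parameters, but never on the scale or on the path.

Let $\varPhi=\varPhi_{2/n}$ be a Young function (non-negative, non-decreasing, and convex on $[0,\infty)$, with $\varPhi(0)=0$) that equals $\e^{u^{2/n}}-1$ for all large $u$. Then there is $c_\varPhi\geq1$ such that
\begin{equation}\label{eq:Phi}
\varPhi(u)\leq c_\varPhi\,\e^{u^{2/n}},\qquad u\geq0.
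\end{equation}
On any measure space, the Orlicz space $L^\varPhi$ is given by the norm
\[ \|f\|_{L^\varPhi}=\inf\Big\{\lambda>0:\int\varPhi(|f|/\lambda)\leq1\Big\}.\]
For $p<\infty$ we have $u^p\lesssim1+\varPhi(u)$, so $\|f\|_{L^p}\lesssim\|f\|_{L^\varPhi}$ on subintervals of $(0,T)$.

For $0<s<T$, let $\omega_p(f,s)$ and $\omega_\varPhi(f,s)$ be the norms of $f(\cdot+s)-f(\cdot)$ in $L^p(0,T-s)$ and $L^\varPhi(0,T-s)$, respectively. Both are subadditive in $s$ by the triangle inequality. The Besov-Orlicz space $B^\alpha_{\varPhi,\infty}(0,T)$ is given by the norm
\[ \|f\|_{B^\alpha_{\varPhi,\infty}(0,T)}=\|f\|_{L^\varPhi(0,T)}+\sup_{0<s<T}s^{-\alpha}\omega_\varPhi(f,s).\]
For $p\in[1,\infty]$ and $q\in[1,\infty)$, the Besov space $B^\alpha_{p,q}(0,T)$ consists of those $f\in L^p(0,T)$ for which
\begin{equation}\label{eq:besov}
\int_0^T\Big[t^{-\alpha}\sup_{s\leq t}\omega_p(f,s)\Big]^q\frac{\d t}{t}<\infty.
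\end{equation}
The first lemma is the usual reduction to dyadic scales.

\begin{lemma}\label{lem:dyadic}
Let $\delta_0\in(0,T)$ and $\delta_j=2^{-j}\delta_0$. For every continuous function $f$ on $[0,T]$,
\[ \|f\|_{B^\alpha_{\varPhi,\infty}(0,T)}\lesssim\|f\|_{L^\varPhi(0,T)}+\sup_{j\geq0}\delta_j^{-\alpha}\omega_\varPhi(f,\delta_j).\]
\end{lemma}

\begin{proof}
Call the supremum $M$. Every $s<\delta_0$ is a sum of distinct numbers $\delta_j\leq s$. As $\omega_\varPhi(f,\cdot)$ is subadditive and tends to zero at the origin, we get $\omega_\varPhi(f,s)\leq M\sum_{\delta_j\leq s}\delta_j^\alpha\lesssim Ms^\alpha$. For $s\geq\delta_0$, use $\omega_\varPhi(f,s)\leq2\|f\|_{L^\varPhi(0,T)}$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $\eta>0$ and $\varphi(u)=\exp(\eta(1+u^2)^{1/n})$. For every measurable function $f$ on an interval $I\subseteq(0,T)$,
\[ \|f\|_{L^\varPhi(I)}\lesssim\Big[\log\Big(\e+\int_I\varphi(f)\Big)\Big]^{n/2}.\]
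\end{lemma}

\begin{proof}
Assume that $Z=\int_I\varphi(f)$ is finite, and put $L=\log(\e+Z)\geq1$ and $\lambda=(L/\eta)^{n/2}$. By \eqref{eq:Phi} and H\"older's inequality,
\[ \int_I\varPhi(|f|/\lambda)\leq c_\varPhi\int_I\varphi(f)^{1/L}\leq c_\varPhi\,T^{1-1/L}Z^{1/L}\leq c_\varPhi(1+T)\e=:c.\]
Since $c\geq1$, the convexity of $\varPhi$ gives $\|f\|_{L^\varPhi(I)}\leq c\lambda$.
\end{proof}

\section{Main results: Path regularity}
\label{sec:main}

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $H$, defined on a complete probability space whose $\sigma$-algebra it generates. Let $W_k:H^{\otimes k}\to L^2(\Omega)$ be the multiple integral of order $k$; it depends only on the symmetrization of its argument. Norms of tensors are Hilbert space norms. In an orthonormal basis of $H$, the $r$th contraction of two tensors is
\[ (a\otimes_rb)_{u,v}=\sum_ia_{i,u}b_{i,v},\]
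where $i$ runs over $r$-tuples of indices and $u,v$ stand for the remaining indices. By the Cauchy-Schwarz inequality, $\|a\otimes_rb\|\leq\|a\|\|b\|$.

Consider a jointly measurable process
\[ G(t)=W_n(A_t),\qquad t\in[0,T],\]
with symmetric kernels $A_t\in H^{\otimes n}$. For $s\in(0,T]$ and $x\in[0,T-s]$, set
\[ a_s(x)=s^{-\alpha}(A_{x+s}-A_x),\qquad X_s(x)=s^{-\alpha}(G(x+s)-G(x))=W_n(a_s(x)).\]
Define
\begin{align*}
C_s(x,y)&=\|a_s(x)\otimes_1a_s(y)\|^2+\sum_{r=2}^n\|a_s(x)\otimes_ra_s(y)\|, & F(s)&=\int_0^{T-s}\!\!\int_0^{T-s}C_s(x,y)\d x\d y,\\
v_s(x,y)&=\sum_{r=1}^n\|a_s(x)\otimes_ra_s(y)\|^2, & V(s)&=\int_0^{T-s}\!\!\int_0^{T-s}v_s(x,y)\d x\d y.
\end{align*}
The quantities $C_s$ and $F(s)$ are denoted by $C_{s,s}$ and $F(s,s)$ in \cite{CO24}, and the first three conditions below are the ones used there.

\begin{assumption}
The following conditions will be considered.
\begin{itemize}
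\item[(G1)] There is $\kappa\geq1$ such that $\|a_s(x)\|\leq\kappa$ for all $s$ and $x$.
\item[(G2)] There is $\kappa'>0$ such that $\liminf_{s\to0+}\inf_x\|a_s(x)\|\geq\kappa'$.
\item[(G3)] $\sum_{j\geq j_0}F(2^{-j})<\infty$, where $j_0=\min\{j:2^{-j}<T\}$.
\item[(V)] There is $\delta_0\in(0,T)$ such that $\sum_{j\geq0}V(\delta_j)<\infty$, where $\delta_j=2^{-j}\delta_0$.
\end{itemize}
\end{assumption}

Under (G1), every contraction above has norm at most $\kappa^2$. Therefore
\begin{equation}\label{eq:VF}
v_s\leq\kappa^2C_s\qquad\text{and}\qquad V(s)\leq\kappa^2F(s),
\end{equation}
so that (G3) implies (V).

\begin{theorem}\label{thm:main}
Assume {\rm(G1)} and {\rm(G3)} or, more generally, {\rm(G1)} and {\rm(V)}. Then
\[ \|G\|_{B^\alpha_{\varPhi_{2/n},\infty}(0,T)}\in L^{\varPhi_{2/n}}(\Omega);\]
in particular, almost every path of $G$ lies in $B^\alpha_{\varPhi_{2/n},\infty}(0,T)$. If {\rm(G2)} holds as well, then almost every path lies in none of the spaces $B^\alpha_{p,q}(0,T)$ with $p\in[1,\infty]$ and $q\in[1,\infty)$.
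\end{theorem}

\begin{remark}\label{rem:discrete}
In \cite[Remark~3.6]{CO24}, the following substitute for (G3) is proposed.
\begin{itemize}
\item[(G3$'$)] There is a function $K\geq0$ such that $C_s(x,y)\leq K(s,|x-y|)$ whenever $|x-y|\geq s$, and
\[ \sum_{j\geq1}s_j^2\sum_{\substack{m,m'=1\\ m\neq m'}}^{2^j-1}K(s_j,|m-m'|s_j)<\infty,\qquad s_j=T2^{-j}.\]
\end{itemize}
Together with (G1), it also implies (V); see Section~\ref{sec:discrete}. Thus Theorem~\ref{thm:main} includes this variant.
\end{remark}

\begin{remark}
Condition (V) has a simple probabilistic meaning, although we shall not need it. By the covariance formula in the proof of \cite[Theorem~3.4]{NR14}, $v_s(x,y)$ is comparable to $\operatorname{Cov}(X_s(x)^2,X_s(y)^2)$, with constants that depend only on $n$. Hence $V(s)$ is comparable to the variance of $\int_0^{T-s}X_s(x)^2\d x$.
\end{remark}

Condition (G4) of \cite{CO24} implies $F(s)\lesssim s^{2\varepsilon}$ for some $\varepsilon>0$. In view of \eqref{eq:VF}, the next result therefore contains \cite[Theorem~3.8]{CO24}.

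\begin{theorem}\label{thm:order}
Assume {\rm(G1)}, {\rm(G2)}, and $V(s)\lesssim s^\theta$ for some $\theta>0$. Then the conclusions of Theorem~\ref{thm:main} hold and, almost surely,
\[ 0<\liminf_{s\to0+}s^{-\alpha}\omega(G,s)\leq\limsup_{s\to0+}s^{-\alpha}\omega(G,s)<\infty\]
for $\omega=\omega_\varPhi$ and for every $\omega=\omega_p$, $p\in[1,\infty)$.
\end{theorem}

\section{Example: Hermite processes}
\label{sec:example}

This section is not needed for the proofs. Let $H=L^2(\mathbb R)$, $\alpha\in(1/2,1)$, and $\gamma=2(1-\alpha)/n$, so that $n\gamma<1$. Up to normalization, the Hermite process has the kernel
\[ A_t(x_1,\dots,x_n)=\int_0^t\prod_{i=1}^n(u-x_i)_+^{-\frac{1+\gamma}2}\d u.\]
Since $\int_{\mathbb R}(u-x)_+^{-(1+\gamma)/2}(w-x)_+^{-(1+\gamma)/2}\d x$ is a constant multiple of $|u-w|^{-\gamma}$, the norm $\|a_s(x)\|$ is a positive constant. Thus (G1) and (G2) hold. Moreover, with $z=(x-y)/s$,
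\[ \|a_s(x)\otimes_ra_s(y)\|^2=c\int_{[0,1]^4}\frac{\d u\d u'\d w\d w'}{(|u-u'||w-w'|)^{(n-r)\gamma}\,(|u-w+z||u'-w'+z|)^{r\gamma}}.\]
This gives $v_s(x,y)\lesssim|z|^{-\gamma}$ for $|z|\geq2$, and the same bound holds for $|z|<2$ because $v_s$ is bounded. Hence $V(s)\lesssim s^\gamma$ and both theorems apply, in agreement with \cite[Section~4]{CO24}.

\section{Malliavin calculus: A fourth moment estimate}
\label{sec:malliavin}

\subsection{Standard facts}

Let $D$ be the Malliavin derivative, let $\mathbb D^{1,p}$ be its domain in $L^p(\Omega)$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We use four textbook facts; see \cite[Chapter~2]{NP12} and \cite[Chapter~1]{Nua06}. In them, $a,b\in H^{\otimes k}$ are symmetric.
\begin{itemize}
\item[(M1)] \emph{Isometry and hypercontractivity:} $\|W_k(a)\|_2=\sqrt{k!}\,\|a\|$, and for every $g\in H^{\otimes k}$ and $p\geq2$, $\|W_k(g)\|_p\leq(p-1)^{k/2}\sqrt{k!}\,\|g\|$.
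\item[(M2)] \emph{Product of two integrals:} $W_k(a)W_k(b)=\sum_{r=0}^kr!\binom kr^2W_{2k-2r}(a\otimes_rb)$.
\item[(M3)] \emph{Differentiation:} the map $a\mapsto W_k(a)$ is continuous into every $\mathbb D^{1,p}$, $p\in[2,\infty)$, and $\langle DW_k(a),h\rangle_H=kW_{k-1}(a\otimes_1h)$ for $h\in H$. If $X\in\mathbb D^{1,p}$ and $\psi\in C^1(\mathbb R)$ has a bounded derivative, then $\psi(X)\in\mathbb D^{1,p}$ and $D\psi(X)=\psi'(X)DX$.
\item[(M4)] \emph{Poincar\'e inequality:} $\operatorname{Var}Z\leq\E\|DZ\|_H^2$ for $Z\in\mathbb D^{1,2}$.
\end{itemize}

We record two well-known consequences. First, if $Z\in\mathbb D^{1,4}$ is centered, then (M4) applied to $Z$ and to $Z^2$ gives
\[ \E Z^4=(\E Z^2)^2+\operatorname{Var}Z^2\leq\E\|DZ\|_H^4+4\E\big[Z^2\|DZ\|_H^2\big]\leq9\E\|DZ\|_H^4+\tfrac12\E Z^4.\]
Hence (cf.\ \cite[Proposition~3.1]{NPR09})
\begin{equation}\label{eq:poincare}
\E(Z-\E Z)^4\leq18\,\E\|DZ\|_H^4,\qquad Z\in\mathbb D^{1,4}.
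\end{equation}
Second, let $a,b\in H^{\otimes n}$ be symmetric and let $\{e_i\}$ be an orthonormal basis of $H$. By (M3), (M2), and the identity $\sum_i(a\otimes_1e_i)\otimes_{r-1}(b\otimes_1e_i)=a\otimes_rb$,
\begin{align*}
\langle DW_n(a),DW_n(b)\rangle_H&=n^2\sum_iW_{n-1}(a\otimes_1e_i)W_{n-1}(b\otimes_1e_i)\\
&=n^2\sum_{r=1}^n(r-1)!\binom{n-1}{r-1}^2W_{2n-2r}(a\otimes_rb).
\end{align*}
The term $r=0$ is absent, and so (M1) yields
\begin{equation}\label{eq:gamma}
\big\|\langle DX_s(x),DX_s(y)\rangle_H\big\|_4\lesssim v_s(x,y)^{1/2}.
\end{equation}

\subsection{The estimate}

From now on (G1) is assumed. Then all the tensors $a_s(x)$ and $A_t$ have norm at most $R=\kappa+\kappa T^\alpha+\|A_0\|$.

\begin{lemma}\label{lem:phi}
There is $\eta>0$ such that the function $\varphi(u)=\exp(\eta(1+u^2)^{1/n})$ satisfies $|\varphi'|\leq\varphi^2$ and $\E\,\varphi(W_n(a))^{16}\leq2$ whenever $\|a\|\leq R$.
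\end{lemma}

\begin{proof}
Put $w(u)=(1+u^2)^{1/n}$. Then $|w'|\leq w$, so $|\varphi'|\leq\eta w\e^{\eta w}\leq\varphi^2$. For $X=W_n(a)$ and $k\in\mathbb N$, Jensen's inequality and (M1) give
\[ \E\,w(X)^k\leq\big(1+\|X\|_{2k}^2\big)^{k/n}\leq(ck)^k\leq(c\e)^kk!,\qquad c=2(1+n!R^2)^{1/n}.\]
Thus $\E\,\varphi(X)^{16}\leq\sum_{k\geq0}(16\eta c\e)^k$, which equals $2$ for $\eta=1/(32c\e)$.
\end{proof}

This function $\varphi$ is fixed for the rest of the article.

\begin{proposition}\label{prop:fourth}
Let $\psi\in C^1(\mathbb R)$ satisfy $|\psi'|\lesssim\varphi^2$. Then, uniformly in $s\in(0,T)$, the random variable $Z=\int_0^{T-s}\psi(X_s(x))\d x$ satisfies
\[ \E(Z-\E Z)^4\lesssim V(s).\]
\end{proposition}

\begin{proof}
Write $X=X_s$, and suppose first that $\psi'$ is bounded. By (G1) and (M3), the map $x\mapsto\psi(X(x))$ is continuous into $\mathbb D^{1,4}$. Hence $Z\in\mathbb D^{1,4}$, the derivative can be taken under the integral sign, and
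\[ \|DZ\|_H^2=\int_0^{T-s}\!\!\int_0^{T-s}\psi'(X(x))\,\psi'(X(y))\,\langle DX(x),DX(y)\rangle_H\d x\d y.\]
By Lemma~\ref{lem:phi}, $\|\psi'(X(x))\|_8\lesssim1$. Take the norm of $L^2(\Omega)$ on both sides. Minkowski's inequality, H\"older's inequality with $\frac18+\frac18+\frac14=\frac12$, and \eqref{eq:gamma} give
\[ \big(\E\|DZ\|_H^4\big)^{1/2}\lesssim\int_0^{T-s}\!\!\int_0^{T-s}v_s(x,y)^{1/2}\d x\d y\leq T\,V(s)^{1/2}.\]
The claim follows from \eqref{eq:poincare}, with a constant that depends on $\psi$ only through $\sup|\psi'|/\varphi^2$.

In general, define $\psi_k$ by $\psi_k(0)=\psi(0)$ and $\psi_k'=\max\{-k,\min\{\psi',k\}\}$. The estimate holds for the corresponding integrals $Z^{(k)}$ uniformly in $k$. Since $\psi_k\to\psi$ pointwise and $|\psi_k(u)|\lesssim1+|u|\varphi(u)^2$, dominated convergence gives $Z^{(k)}\to Z$ in $L^1(\Omega)$. Fatou's lemma completes the proof.
\end{proof}

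\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

By \eqref{eq:VF}, we may assume (G1) and (V). By (G1), (M1), and Kolmogorov's criterion, $G$ has a continuous modification. By Fubini's theorem, its paths almost surely agree with those of $G$ almost everywhere, so we may assume that $G$ is continuous. Denote $N=\|G\|_{B^\alpha_{\varPhi,\infty}(0,T)}$.

\medskip

\emph{Step 1: Regularity.} Put
\[ Z_j=\int_0^{T-\delta_j}\varphi(X_{\delta_j}(x))\d x,\qquad S=\int_0^T\varphi(G(t))\d t+\sup_{j\geq0}Z_j.\]
As $\varphi\geq1$, Lemma~\ref{lem:phi} shows that each of these integrals has mean at most $2T$. Therefore, by Proposition~\ref{prop:fourth} with $\psi=\varphi$ and by (V),
\[ \E S\leq4T+\E\sup_{j\geq0}|Z_j-\E Z_j|\leq4T+\Big(\sum_{j\geq0}\E(Z_j-\E Z_j)^4\Big)^{1/4}<\infty.\]
Since $\delta_j^{-\alpha}\omega_\varPhi(G,\delta_j)=\|X_{\delta_j}\|_{L^\varPhi}$, Lemmas~\ref{lem:dyadic} and~\ref{lem:log} provide a constant $c$ such that
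\[ N\leq c\,[\log(\e+S)]^{n/2}.\]
By \eqref{eq:Phi}, $\E\,\varPhi(N/c)\leq c_\varPhi(\e+\E S)<\infty$. As $\varPhi$ is convex and $\varPhi(0)=0$, this means that $N\in L^\varPhi(\Omega)$.

\medskip

\emph{Step 2: Sharpness.} Assume (G2), and let $s_k\to0$ be any sequence in $(0,T)$ with $\sum_kV(s_k)<\infty$. Put $Q_k=\int_0^{T-s_k}X_{s_k}(x)^2\d x$. Proposition~\ref{prop:fourth} with $\psi(u)=u^2$ shows that $\sum_k(Q_k-\E Q_k)^4$ has a finite mean, so $Q_k-\E Q_k\to0$ almost surely. By (M1) and (G2), it follows that $\liminf_kQ_k\geq n!\,T\kappa'^2$ almost surely. On the other hand, H\"older's inequality on $(0,T-s_k)$ gives
\[ Q_k^3\leq\|X_{s_k}\|_{L^1}^2\|X_{s_k}\|_{L^4}^4\lesssim\|X_{s_k}\|_{L^1}^2N^4.\]
Since $N<\infty$ almost surely by Step~1, we obtain
\begin{equation}\label{eq:lower}
\liminf_{k\to\infty}s_k^{-\alpha}\omega_1(G,s_k)>0\qquad\text{a.s.}
\end{equation}
Take $s_k=\delta_k$ and a path for which \eqref{eq:lower} holds. For every $p\in[1,\infty]$, $k\geq1$, and $t\in[\delta_k,2\delta_k]$,
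\[ \delta_k^{-\alpha}\omega_1(G,\delta_k)\lesssim t^{-\alpha}\sup_{s\leq t}\omega_p(G,s).\]
The right-hand side is thus bounded away from zero for small $t$, and the integral in \eqref{eq:besov} diverges for every $q\in[1,\infty)$.\qed

\subsection{Proof of Theorem~\ref{thm:main} with condition \texorpdfstring{(G3$'$)}{(G3')}}
\label{sec:discrete}

We verify (V) with $\delta_0=T/2$, slicing the integral as in \cite{CO24}. For symmetric $a,b\in H^{\otimes n}$, an exchange of the order of summation gives
\[ \|a\otimes_rb\|^2=\langle a\otimes_{n-r}a,\,b\otimes_{n-r}b\rangle.\]
Hence $v_s(x,y)=\langle\rho(x),\rho(y)\rangle$, where $\rho(x)=(a_s(x)\otimes_{n-r}a_s(x))_{r=1}^n\in\bigoplus_{r=1}^nH^{\otimes2r}$. Let $s=T2^{-j}$ and $J=2^j-1$, so that $T-s=Js$. By the Cauchy-Schwarz inequality and \eqref{eq:VF},
\begin{align*}
V(s)=\Big\|\int_0^s\sum_{m=1}^J\rho(ms-u)\d u\Big\|^2&\leq s\int_0^s\sum_{m,m'=1}^Jv_s(ms-u,m's-u)\d u\\
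&\leq n\kappa^4Ts+\kappa^2s^2\sum_{m\neq m'}K(s,|m-m'|s).
\end{align*}
By (G3$'$), the right-hand side is summable over $j\geq1$.\qed

\subsection{Proof of Theorem~\ref{thm:order}}

Condition (V) holds, so Theorem~\ref{thm:main} applies. For $p<\infty$ we have
\[ \omega_1(G,s)\lesssim\omega_p(G,s)\lesssim\omega_\varPhi(G,s)\leq Ns^\alpha,\]
and only the lower bound for $\omega_1$ remains. The sequence $s_k=\frac T2k^{-2/\theta}$ satisfies $\sum_kV(s_k)<\infty$, so \eqref{eq:lower} holds for it. The gaps are filled by subadditivity: if $s_{k+1}\leq s<s_k$, then
\[ s^{-\alpha}\omega_1(G,s)\geq s_k^{-\alpha}\big[\omega_1(G,s_k)-\omega_1(G,s_k-s)\big]\geq s_k^{-\alpha}\omega_1(G,s_k)-cN\Big(1-\frac{s_{k+1}}{s_k}\Big)^\alpha\]
with a constant $c$. The last term tends to zero as $k\to\infty$.\qed

\end{document}
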